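# The bypass triangle and its homotopy class in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that a bypass triangle changes the Hopf invariant of a contact 3-manifold by −1. We extend this theorem to every dimension 2n+1 and every contact handle decomposition of a collar. Each bypass B has an explicit mirror B̄, and in dimension three B ∪ B̄ is the bypass triangle. We compute the homotopy class of B ∪ B̄, determine its order on every contact manifold, and show that its isotopy class does not depend on B. The operation changes the homotopy class of every contact structure if and only if n is odd.

## 1. Introduction

### Previous results

Huang [H1] showed that attaching a bypass triangle to a contact 3-manifold adds a (−1)-framed unknot to the Pontryagin submanifold. In particular, it always changes the homotopy class rel boundary. He studied the isotopy class of the triangle in [H2]. Honda and Tian [HT] worked out the resulting grading on the contact category of a disc. For a recent use of the theorem, see [FFPS]. All of these results are three-dimensional.

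Honda and Huang [HH] defined bypasses in dimension 2n+1, and the theory was developed in [BCHH, BC]. I know of no previous higher-dimensional version of the triangle or of Huang's theorem.

The three-dimensional picture cannot simply be copied. There the triangle comes from three curves that meet pairwise once, on the surface obtained after attaching the 1-handle of the bypass. For n even, no such configuration of framed spheres exists on S^{2n} with one n-handle attached. Its middle homology has rank 2, whereas three classes of square zero with pairwise products ±1 have Gram determinant ±2. We therefore generalize the *composite* of the last two sides of the triangle.

### Conventions

Throughout, n ≥ 1, and (M,ξ) is a compact connected cooriented contact (2n+1)-manifold with convex boundary.

An *almost contact structure* is a nondegenerate 2-form on E = ℝ∂_s ⊕ TM that induces the given orientation. A contact form α gives ω_α = ds∧α + dα. We write [ξ] for its homotopy class rel boundary.

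The space F_n of such forms on ℝ^{2n+2} is homotopy equivalent to SO(2n+2)/U(n+1) and is simply connected. The group π_{2n+1}(F_n) acts on homotopy classes by modification in a ball. We write this action additively.

Let ρ_v be the reflection in v^⊥, and fix a unit vector e. Define θ_n ∈ π_{2n+1}(F_n) to be the class of

$$S^{2n+1}\to F_n,\qquad v\mapsto(\rho_v\rho_e)^*\omega_{\rm std}.$$

Since ρ_v^*ω_std = ω_std − 2v^♭∧i_vω_std, this map is the Hopf fibration followed by an injection ℂP^n → F_n. In particular, θ_1 ∈ π_3(S²) has Hopf invariant +1.

A *bypass* is a pair of contact handles of indices n and n+1, of the type constructed in [HH, §5]; see [Oz] for n = 1. We use only that the attaching sphere of the second handle meets the belt sphere of the first transversely in one point.

### New results

In §2 we associate to each contact handle cobordism W from Σ to Σ′ a *mirror* W̄ from Σ′ to Σ. If W is diffeomorphic to Σ×[0,1], then W ∪ W̄ = Σ×[0,2] has the same contact germ at both ends. Attaching it along a component Σ of ∂M gives a contact structure ξ∗W∗W̄ on M. We compare this with ξ, extended invariantly over the collar. For a bypass B, put **Δ_B = B ∪ B̄**.

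**Theorem A.** Suppose that W is diffeomorphic to Σ×[0,1] and has ν_j handles of index j, for 0 ≤ j ≤ 2n+1. Then

$$[\xi*W*\overline W]=[\xi]+\mu\,\theta_n,\qquad \mu=\sum_{j\le n}(-1)^j\nu_j .$$

In particular, [ξ∗Δ_B] = [ξ] + (−1)^nθ_n for every bypass B.

Let d(ξ) ≥ 0 generate the subgroup {ℓ ∈ ℤ : [ξ] + ℓθ_n = [ξ]}. Put P = M×[0,1], and let r: K(P,∂P) → KO(P,∂P) be realification.

**Theorem B.** We have

$$d(\xi)\,\mathbb Z=\Big\{\tfrac12\sum_{j=1}^{n+1}\big\langle c_j(x)\,c_{n+1-j}(\xi),[P]\big\rangle\ :\ x\in\ker r\Big\}.\tag{1}$$

1. If n is odd, then d(ξ) is even, so ξ∗Δ_B is never homotopic to ξ rel boundary. Moreover, d(ξ) = 0 if and only if c_1(ξ), c_3(ξ), …, c_n(ξ) are all torsion.
2. If n is even, then d(ξ) divides N_n, where N_n = n! for n ≡ 0 mod 4 and N_n = n!/2 for n ≡ 2 mod 4. Equality holds for the ball. For every even n there is also an (M,ξ) with d(ξ) = 1.

**Theorem C.** Each Δ_B is overtwisted, and the isotopy class of ξ∗Δ_B rel boundary does not depend on B. The results of ℓ ≥ 1 and ℓ′ ≥ 1 successive attachments are isotopic rel boundary if and only if ℓ ≡ ℓ′ mod d(ξ).

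**Theorem D.** For n = 1, Δ_B is isotopic rel boundary to the bypass triangle that begins with B.

Huang's theorem is thus the case n = 1, W = B, and our proofs do not use it.

For n > 1 and Weinstein convex ends, B̄ is itself a finite sequence of bypasses by [BCHH]. So Δ_B is a closed polygon of bypasses. I do not claim that it has three sides.

**Sources of ideas.** The mirror formula is related to the way Lisi, Marinković and Niederkrüger invert the monodromy of an open book [LMN, Lemma 3.1]. Theorem A is a relative, higher-dimensional counterpart of Rudolph's identity λ(K) + λ(mirror K) = μ(K) for fibred links in S³ [Ru]. For the ball, Theorem B agrees with the classical calculation of π_{2n+1}(F_n) [Ha]. For n = 1 it gives the divisibility of the Euler class, as in [Go, Proposition 4.1]. Stable and unstable almost contact structures are compared in [BCS].

## 2. The mirror

A finite sequence of contact handle attachments [Gi, Sa, HH] gives the following data, which we call a *contact handle cobordism*:

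- a compact contact manifold (W, ker α);
- a Morse function f: W → [0,1] with distinct critical values, such that ∂W consists of the regular levels 0 and 1;
- a contact vector field X with Xf > 0 away from the critical points, and Xf = 1 near ∂W.

Near each critical point there are coordinates on ℝ_z × ℝ^{2n} in which

$$\alpha=dz+\lambda_j,\qquad X=\varepsilon(z\partial_z+Z_j),\qquad f=\text{const}+\varepsilon(z^2+Q_j).\tag{2}$$

Here ε = ±1 and 0 ≤ j ≤ n. The field Z_j is a diagonal linear Liouville field with j negative and 2n−j positive eigenvalues. Its Liouville form is λ_j, and Q_j is the diagonal quadratic form with matching signs. The index of the critical point is j if ε = 1, and 2n+1−j if ε = −1.

Put u = α(X) and Ω = α∧(dα)^n. Let R be the Reeb field, and define g by L_Xα = gα. In the chart (2), g = ε and u = εz. We take α to be X-invariant near ∂W. There g = 0 and α = β + u df, with β and u pulled back from ∂W.

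Cartan's formula gives

$$i_Xd\alpha=g\alpha-du,\qquad Ru=g,\qquad Xu=gu,$$

$$i_X\Omega=u\,(d\alpha)^n+n\,\alpha\wedge du\wedge(d\alpha)^{n-1}.\tag{3}$$

**Lemma 1.** Let a and k be functions of f, and put α_{a,k} = α + d(au) + ku df. Then

$$\alpha_{a,k}\wedge(d\alpha_{a,k})^n=N\,\Omega,\qquad N=1+ag+k\,Xf+u\,Ra .$$

*Proof.* We have dα_{a,k} = dα + k du∧df and da∧df = 0. Hence the left side equals

$$(\alpha+a\,du+u\,da)\wedge(d\alpha)^n+k\,df\wedge\big(u(d\alpha)^n+n\,\alpha\wedge du\wedge(d\alpha)^{n-1}\big).$$

Now use (3), together with σ∧(dα)^n = σ(R)Ω for every 1-form σ. ∎

Call (a,k) *admissible* if a = 0 and k = −2 near ∂W, and if

$$1+ag+k\,Xf+|u\,Ra|<0\quad\text{on }W.\tag{4}$$

Admissible pairs exist. Choose a equal to −2ε at each critical value and to 0 near the ends. With k = −2, inequality (4) holds near the critical points and near ∂W. Elsewhere Xf has a positive lower bound, so it suffices to decrease k away from the ends.

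**Definition.** The *mirror* W̄ is W with the opposite orientation, the height function 1−f, and the contact form ᾱ = α_{a,k} for an admissible pair (a,k).

Near the boundary, ᾱ = β + u d(1−f). So W̄ has the same two boundary germs as W, in the opposite order.

Admissible pairs form a convex set, and one pair works for any compact family of choices of α. By Gray's theorem, ker ᾱ is therefore independent of a, k and α, up to isotopy rel boundary.

**Lemma 2.** W̄ is a contact handle cobordism. It has one handle of index 2n+1−i for each handle of index i in W, and the handles occur in reverse order.

*Proof.* Near each critical level, solve Xh = ε − g with h = 0 on that level and near the critical point. Replacing α by e^hα, with h cut off, makes g = ε near the whole level. We may then choose an admissible pair with a = −2ε and k = 0 near each critical value.

Let X̄ be the contact vector field of ᾱ with ᾱ(X̄) = u. Modulo df, we have ᾱ ≡ α + a du and dᾱ ≡ dα. Applying (3) to both forms gives df∧i_{X̄}(NΩ) = df∧i_XΩ. Thus X̄f = Xf/N, which is negative away from the critical points.

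In the chart (2), ᾱ = −dz + λ_j and X̄ = −X. After the substitution z ↦ −z, this is the model (2) with ε reversed. Near ∂W we also have X̄ = −X. ∎

## 3. Proof of Theorem A

We use the following observation. Let e and v be unit sections of E that agree outside a ball, and suppose v has degree ℓ relative to e on that ball. Then every almost contact structure ω satisfies

$$[(\rho_v\rho_e)^*\omega]=[\omega]+\ell\,\theta_n.\tag{5}$$

To see this, trivialize E over the ball so that e is constant. The difference class does not change when ω is deformed over the ball to ω_std. It is then ℓθ_n by definition.

Identify W with Σ×[0,1] so that t = f and ∂_t = X near the boundary. Give E a product metric, and put e = ∂_t and ω = ω_α. Define

$$v=X-g\,\partial_s .$$

This section vanishes nowhere, because g = ±1 at the zeros of X. It equals e near ∂W.

**Step 1: ω_ᾱ is homotopic rel boundary to ρ_v^\*ω.** Put η = du + u ds and κ = k df − a ds. Direct expansion gives

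$$i_v\omega=-\eta,\qquad \omega_{\bar\alpha}=\omega+\eta\wedge\kappa+u\,ds\wedge da .$$

For τ ∈ [0,1], the calculation in Lemma 1 gives

$$(\omega+\eta\wedge\kappa+\tau u\,ds\wedge da)^{n+1}=(n+1)(1+ag+k\,Xf+\tau u\,Ra)\,ds\wedge\Omega .$$

This is nowhere zero by (4). Hence ω_ᾱ is homotopic rel boundary, through nondegenerate forms, to ω + η∧κ.

Define T: E → E by T(ζ) = ζ + κ(ζ)v. Since i_vω = −η, we have T^*ω = ω + η∧κ. Also

$$\det T=1+\kappa(v)=1+k\,Xf+ag<0.$$

The condition 1 + κ(v) < 0 is convex in κ. We may therefore deform κ linearly to −2⟨v,·⟩/|v|², which deforms T to ρ_v. Near ∂W both covectors equal −2dt, so the deformation is constant there.

**Step 2: v has degree −μ.** The unit sphere bundle of E has fibre S^{2n+1}, and W is connected of dimension 2n+1. By obstruction theory, v/|v| is homotopic rel boundary to a section that equals e outside a ball. Its degree on that ball is the signed count of points where v/|v| = −∂_s.

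These points are the zeros of X with ε = 1. At such a zero, X has local index (−1)^j. The tangent space of the sphere at −∂_s is TW with the opposite orientation. Hence the degree is −μ.

**Step 3: doubling.** Identify W̄ with Σ×[1,2] by t ↦ 2−t. This map acts on the fibres of E by ρ_e. By Step 1, the almost contact structure of W ∪ W̄ is homotopic rel boundary to the one given by

$$\omega_{(y,t)}\ \text{ at }(y,t),\qquad (\rho_{v(y,t)}\rho_e)^*\omega_{(y,t)}\ \text{ at }(y,2-t),\qquad 0\le t\le1 .$$

If v were identically e, this would be a path of forms over Σ followed by its reverse. That is homotopic rel endpoints to the constant path, which is the invariant extension of ξ.

The map t ↦ 2−t reverses orientation. So by Step 2, v has degree +μ when regarded as a section over Σ×[1,2]. Formula (5) finishes the proof. ∎

## 4. Proof of Theorem B

Pull E back to P, with its complex structure E ≅ ξ ⊕ ℂ. A *modification* of E is a bundle of the same rank over P, together with an identification with E over ∂P. It has a relative Euler number, defined using the section ∂_s on the boundary.

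The map v ↦ ρ_vρ_e is, up to sign, the clutching function of TS^{2n+2} [St, §23]. Let E_ℓ be the real modification obtained by regluing E around a ball using ℓ times this class. We need three facts.

**(i)** *The relative Euler number of E_ℓ is ±2ℓ. The E_ℓ are exactly the real modifications that are stably isomorphic to E rel ∂P.*

The first statement holds because χ(S^{2n+2}) = 2. For the second, the fibre SO/SO(2n+2) of BSO(2n+2) → BSO is (2n+1)-connected. Its group π_{2n+2} is ℤ, and a generator maps to the clutching class above. Since P is connected of dimension 2n+2, obstruction theory gives the claim.

**(ii)** *The complex structure over ∂P extends over E_ℓ if and only if ℓ ∈ d(ξ)ℤ.*

Move the ball to M×{1}. Then E_ℓ becomes E, with its boundary identification changed by a gauge transformation as in (5). An extension is therefore the same as a homotopy rel ∂M from [ξ] to [ξ] ± ℓθ_n.

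**(iii)** *Every x ∈ K(P,∂P) is the difference class of a complex modification E′. Its relative Euler number is*

$$\sum_{j\ge1}\big\langle c_j(x)c_{n+1-j}(\xi),[P]\big\rangle.$$

Existence holds because BU(n+1) → BU is (2n+3)-connected. On the double DP, the bundle E′ ∪ E has class [E] + x, and its Euler number is the relative Euler number of E′. The Whitney formula gives the stated sum, since c_{n+1}(E) = 0.

The real bundle underlying E′ is stably isomorphic to E rel ∂P exactly when r(x) = 0. Thus (i)–(iii) prove formula (1).

**The case n odd.** Write n+1 = 2m. Every closed stably complex 4m-manifold satisfies Hirzebruch's congruence

$$c_{2m}\equiv(-1)^m\sigma\pmod 4 ,$$

where σ is the signature. We recall the reason. Complex bordism is generated by smooth projective varieties. For these, σ = Σχ^p, c_{2m} = Σ(−1)^pχ^p and χ^p = χ^{2m−p}, where χ^p is the Euler characteristic of the sheaf of holomorphic p-forms.

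Let ℓ ∈ d(ξ)ℤ, and give E_ℓ the complex structure from (ii). Since E ≅ TP and DP = ∂(P×[0,1]), the bundle E_ℓ ∪ E is stably isomorphic to T(DP). It defines a stable complex structure on DP with top Chern number ±2ℓ. As σ(DP) = 0, the integer ℓ is even. Hence d(ξ) is even.

Next, P/∂P is a suspension, so products in its reduced cohomology vanish. Rationally, therefore,

$$c_j(x)=(-1)^{j-1}(j-1)!\,\mathrm{ch}_j(x).$$

If r(x) = 0, then x + x̄ = 0, so ch_j(x) = 0 for even j. Conversely, y − ȳ lies in ker r for every y. Hence ch(ker r) spans exactly the sum of the groups H^{2j}(P,∂P;ℚ) with j odd.

By Lefschetz duality, the right side of (1) is zero if and only if c_{n+1−j}(ξ) is torsion for every odd j. This proves part 1.

**The case n even.** If M is a ball, then P/∂P = S^{2n+2}, and d(ξ) is the order of θ_n. By Bott periodicity, the reduced K-group of this sphere is ℤ, and a generator has c_{n+1} = ±n!. If n ≡ 0 mod 4, then r maps it onto the reduced KO-group ℤ/2. If n ≡ 2 mod 4, the reduced KO-group is zero. By (1), θ_n has order N_n. Hence d(ξ) divides N_n for every M.

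Finally, let Y be ℂP^n blown up at i points, so that χ(Y) = n+1+i(n−1). Since n+1 and n−1 are coprime, we can choose i with χ(Y) coprime to n!. By [BEM, Theorem 1.1], S¹×Y has a contact structure ξ isomorphic to TY as a complex bundle. Let M be the complement of an open Darboux ball.

Let h ∈ H¹(M,∂M) be the class coming from S¹. Let L be the line bundle on P/∂P whose first Chern class is the suspension of h. Then x = L − L̄ lies in ker r, and c(x) = 1 + 2c_1(L). Formula (1) shows that d(ξ) divides χ(Y). It also divides n!, so d(ξ) = 1. ∎

## 5. Proof of Theorem C

We use three published results, stated in dimension 2n+1.

- **[CM, Proposition 2.8].** Suppose a Legendrian meets the belt sphere S^{n+1} of a Weinstein handle of index n transversely in one point. Then it is loose if n ≥ 2, and a stabilization if n = 1.
- **[CMP, Theorem 1.1]; [DGS] for n = 1.** Contact (+1)-surgery on a loose Legendrian sphere, or on a stabilized Legendrian knot, is overtwisted.
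- **[El]; [BEM, Theorem 1.2].** On a compact connected manifold, overtwisted contact structures that agree near the boundary and are homotopic rel boundary are isotopic rel boundary.

By Theorem A and the third result, it suffices to prove that Δ_B is overtwisted. We exhibit it as a (+1)-surgery.

Write B = (W,α,X,f), and let p and q be the critical points of indices n and n+1. They are joined by a single trajectory, which is a transverse intersection.

We may assume that this trajectory does not lie in the invariant set {u = 0}. Indeed, the belt and attaching spheres meet the (2n−1)-dimensional dividing set of the middle level in Legendrian (n−1)-spheres. A small perturbation of the attaching map makes these disjoint. By Gray's theorem, this does not change Δ_B.

**Step 1: a family of contact manifolds.** Choose a function b(f) that is 0 near the ends, 1 near f(p), and −1 near f(q). Let χ be a cutoff supported in [−1,1] and equal to 1 near 0. On W×ℝ_w put

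$$F=f+w^2,\qquad \Theta=\alpha-(1+w)\,b(f)\,\chi(u/\delta)\,du+Ku\,dw .$$

We first choose δ > 0 small, and then K large.

Define vector fields V and S by

$$\Theta\wedge(d\Theta)^n=-i_V(dw\wedge\Omega),\qquad i_S\Omega=n\,df\wedge du\wedge(d\alpha)^{n-1}.$$

Then Sf = Su = 0. Expanding and using (3) gives

$$V=KX'+V_0,\qquad X'=X-(1+w)\,b'(f)\,u\,\chi(u/\delta)\,S,\tag{6}$$

where V_0 does not depend on K.

Near the lines {p}×ℝ and {q}×ℝ, the model (2) gives

$$\Theta=\lambda_n-w\,dz+\varepsilon Kz\,dw,\qquad V=(1+\varepsilon K)Z_n+\varepsilon Kz\,\partial_z+w\,\partial_w .\tag{7}$$

There VF = (K+ε)Z_nQ_n + 2Kz² + 2w². Away from these lines, X′F = Xf has a positive lower bound. So for large K we have VF > 0 on {F ≤ 1}, except at (p,0) and (q,0).

It follows that Θ restricts to a contact form on each regular level D_c = {F = c}. Since V spans the kernel of Θ∧(dΘ)^n, its flow lines give contactomorphisms between levels. The field V points inward along the side {f = 0}, so that side only adds boundary collars.

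In (7), Θ is a linear Weinstein handle form, and V is 1+εK times its Liouville field. The Liouville field has index n at (p,0) and index n+1 at (q,0). At (q,0) it points opposite to V.

Fix c with f(p) < c < f(q). Let A ⊂ D_c be the unstable sphere of (p,0) for V, and let Λ ⊂ D_c be the stable sphere of (q,0). We have shown:

- A is the belt sphere of a Weinstein handle of index n;
- up to collars, D_1 is obtained from D_c by an upside-down critical Weinstein handle, that is, by contact (+1)-surgery on Λ.

**Step 2: D_1 is Δ_B.** Deform χ linearly to the constant 1. For large K, the estimate of Step 1 holds throughout this deformation, so the forms on D_1 remain contact.

Each half {±w > 0} of D_1 projects diffeomorphically to {f < 1} ⊂ W. On each half, the resulting form is of the type α_{a,k}, with a = −(1+w)b and w = ±√(1−f). At the critical points of f, Lemma 1 gives N = −w. Hence N > 0 on the half w < 0, and N < 0 on the half w > 0.

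Near w = 0 and near ∂D_1, the form is β + (K−2w)u dw. These regions are invariant collars.

The function N is affine in (a,k). We can therefore interpolate linearly to (0,0) on the half w < 0, and to an admissible pair on the half w > 0. Cut off these interpolations inside the collars, where a = 0 and only the sign of 1+k matters.

Gray's theorem now identifies D_1 with B ∪ B̄, with invariant collars inserted. Such collars do not change the contactomorphism type.

**Step 3: Λ meets A transversely in one point.** We first show that, for small δ, the field X′ on {w = 0} has exactly one trajectory from p to q, and that this trajectory is transverse.

Between the two critical levels, X′ differs from X only in a fixed compact slab without critical points, and only where |u| ≤ δ. The difference is O(δ) in the C⁰ norm. Also X′f = Xf and X′u = gu. So along a trajectory of either field, |u| changes across the slab by at most a factor C independent of δ.

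A trajectory with |u| > Cδ somewhere in the slab is therefore common to X and X′, and so are all nearby trajectories. For small δ, this applies to the original connecting trajectory.

The remaining trajectories converge in the slab, as δ → 0, to X-trajectories in {u = 0}. None of these limits joins the belt sphere to the attaching sphere. Compactness proves the claim.

Fix such a δ. Take c so close to f(p) that A lies in the region where (7) holds. Then A is the intersection of D_c with W^u_X(p)×ℝ, independently of K.

Just below f(q), the stable sphere of (q,0) is the stable sphere of q for X, placed in {w = 0}. By (6), V/K → X′ in C¹ as K → ∞. Hence Λ converges in C¹ to the stable sphere of q for X′ in f^{-1}(c)×{0}.

Along w = 0, the vector ∂_w is tangent to both D_c and A. By the claim, the limiting sphere therefore meets A transversely in one point. The same holds for Λ when K is large.

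Thus Λ is loose, or stabilized if n = 1. So D_1 ≅ Δ_B is overtwisted. ∎

## 6. Proof of Theorem D

Let n = 1. The classical triangle is supported in D²×[0,1], where it is given by a fixed model. It therefore changes the homotopy class by hθ_1 for a universal integer h. We compute h in one example.

Embed the model disc in S². Complete its three dividing arcs outside the disc so that the third dividing set of the triangle consists of three parallel circles. The other two dividing sets are then connected.

Call the three bypasses B_1, B_2, B_3, and cap both ends with tight balls O and O′. The resulting contact 3-sphere has Hopf invariant h relative to the standard structure. The bypass B_1 is trivial, so O ∪ B_1 is again a tight ball [Ho].

**Claim.** The contact balls B_3 ∪ O′ and B̄_2 ∪ O′ are contactomorphic.

*Proof.* Read from O′, each ball has one contact handle of each index 0, 1, 2. For the second ball this follows from Lemma 2. Each has a disconnected dividing set on its boundary.

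The first two handles form the standard solid torus, with two longitudinal dividing curves. The 2-handle is attached along a longitude that meets the dividing set in two points.

If these points lay on different dividing curves, the longitude would cut both annuli R_± into discs. The new dividing set would then be connected. So both points lie on the same dividing curve.

The longitude therefore consists of a boundary-parallel arc in R_+ and one in R_−. Since it is essential, these arcs cut off complementary segments of that dividing curve. This determines the longitude up to isotopy preserving the dividing set, and up to the contact involution of the solid torus that exchanges the two dividing curves. These data determine the 2-handle attachment [Gi, Oz]. ∎

An orientation-preserving diffeomorphism of S² that preserves the three circles and the signs of the regions is isotopic to the identity through such diffeomorphisms. By the claim and Giroux's flexibility theorem [Gi], our contact sphere is therefore contactomorphic to

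$$(O\cup B_1)\cup B_2\cup\overline B_2\cup O'.$$

By Theorem A, this sphere has Hopf invariant −1. Hence h = −1, which recovers Huang's theorem.

For any bypass B in dimension three, the classical triangle and Δ_B are now homotopic rel boundary. The classical triangle is overtwisted, because it contains a bypass followed by its anti-bypass [H2]. By Theorem C, Δ_B is also overtwisted. Eliashberg's classification [El] shows that they are isotopic rel boundary. ∎
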